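# The Kullback–Leibler principle in misspecified models of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Information criteria for misspecified generalized linear models are usually justified by asymptotic expansions, which need small models, or by stability arguments, which need strong convexity or a regular design. We remove these requirements. We prove that every convex-penalized quasi-maximum likelihood fit is stable when one response is resampled, for any design, any dimension and any independent responses with finite expected deviance. The estimator need not exist. As a consequence, a normalized form of AIC is an unbiased and consistent estimate of the Kullback–Leibler loss of the corresponding normalized predictive distribution. For logistic regression its mean squared error per observation is $O(n^{-1/2})$, uniformly over all designs and all true distributions. This rate is optimal, and the criterion is minimax within a factor of four for each individual model. Selection among $M$ such models with uniformly vanishing regret is possible exactly when $M=o(n^{1/2})$. At small leverage the criterion reduces to the uncorrected AIC, however wrong the model is.

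## 1. Introduction

Suppose that independent responses $Y_1,\dots,Y_n$ are observed at deterministic covariate vectors and that several generalized linear models (GLMs) are fitted to them. None of the models is believed to be true. The Kullback–Leibler (KL) divergence principle of Akaike (1973) tells us to estimate the divergence of each fitted distribution from the truth and to keep the smallest. How generally can this be done?

Lv and Liu (2014) studied this setting in fixed dimension. They proved that the maximized quasi-log-likelihood is optimistic by $\mathrm{tr}(H_n)+o(1)$, where $H_n$ contrasts the true covariance of the score with its working covariance. This gives a generalized AIC (GAIC) of the type proposed by Takeuchi (1976). They left open the extension to high dimensions, the estimation of the trace and the optimality of the criteria. Demirkaya et al. (2022) extended the expansions to growing models under regularity conditions.

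When the dimension is comparable with $n$, two approaches are available. For Gaussian noise of known variance, Bellec and Zhang (2021) showed that Stein's unbiased risk estimate is accurate for every convex-penalized least squares fit and every design. For other GLMs and unknown noise, leave-one-out cross-validation and its approximations have been analyzed for random designs under curvature conditions; see Rahnama Rad and Maleki (2020), Bellec (2026) and Zou et al. (2026). The curvature conditions make the fit stable, and stability has been the main tool in the theory of cross-validation since Rogers and Wagner (1978) and Devroye and Wagner (1979).

Curvature is a real issue. In logistic regression near the separation threshold (Candès and Sur, 2020), the estimator may fail to exist, and the objective has no uniform curvature. Appendix A.5 gives a convex logistic model in which one label moves about half of the fitted probabilities by $1/2$.

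Our main result, Theorem 5, is that such events are always rare. For every natural exponential family, design and convex penalty, and for arbitrary independent responses,
$$
\sum_{j=1}^n\sum_{i\ne j}E\big\{\text{squared Hellinger change in the $i$th fit when $Y_j$ is resampled}\big\}\le 700\,n^{1/2}V .
$$
Here $V$ is the smallest expected penalized half-deviance, which is at most $n\log 2$ in standard logistic models. The factor $n^{1/2}$ is sharp. To our knowledge, no nontrivial bound was known in this generality, even for unpenalized logistic regression.

We use this inequality to address the three questions of Lv and Liu (2014) for the KL principle. The optimism of the plug-in fit cannot be estimated uniformly under misspecification (Proposition 1). If the fit is normalized in the manner of Fogel and Feder (2018) and Mourtada and Gaïffas (2022), its KL loss can be estimated in every dimension (Theorem 1). For logistic regression the resulting criterion is optimal, both in its accuracy and in the number of models that it can compare (Theorem 2).

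Section 2 describes the setting. Section 3 introduces the criterion and gives its properties. Section 4 contains the conditions and the stability theorem, and Section 5 discusses the scope of the results. Proofs are in the Appendix.

## 2. Model misspecification and the Kullback–Leibler divergence principle

### 2.1. Quasi-maximum likelihood estimation with a convex penalty

The responses take values in $\mathcal Y\subset\mathbb R$ and have an unknown joint law $G=G_1\otimes\dots\otimes G_n$. The working densities, with respect to a measure $\nu$ on $\mathcal Y$, are
$$
f(y,\theta)=h(y)\exp\{y\theta-b(\theta)\},\qquad \theta\in\Theta,
$$
where $h>0$ and $\Theta$ is an open interval. The half-deviance
$$
D(y,\theta)=\sup_{t\in\Theta}\log f(y,t)-\log f(y,\theta)
$$
is convex in $\theta$ and has infimum zero.

Given an $n\times d$ design matrix $X$ with rows $x_i^T$ and a convex penalty $R:\mathbb R^d\to[0,\infty]$, one minimizes $\sum_iD(y_i,x_i^T\beta)+R(\beta)$. The case $R=0$ gives the quasi-maximum likelihood estimator (QMLE). Ridge, lasso and group penalties and convex constraints are also covered. The design and the penalty enter only through the convex function $Q(\theta)=\inf\{R(\beta):X\beta=\theta\}$.

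We therefore call any convex function $Q:\Theta^n\to[0,\infty]$ that is finite somewhere a *model*, and put
$$
J(y,\theta)=\sum_{i=1}^nD(y_i,\theta_i)+Q(\theta),\qquad F(y)=\inf_\theta J(y,\theta),\qquad V=\inf_\theta EJ(Y,\theta). \tag{1}
$$

The infimum $F(y)$ need not be attained. Lemma 1 shows that the densities $f(\cdot,\theta_i)$ nevertheless converge along every minimizing sequence, to limits that do not depend on the sequence. We write $\hat f_i(\cdot\,;y)$ for these *fitted densities*. In logistic regression they are the usual fitted probabilities, with the values 0 and 1 allowed.

### 2.2. The Kullback–Leibler divergence principle

For data-dependent densities $q=(q_1,\dots,q_n)$, define the loss
$$
\mathcal L(q)=-\sum_{i=1}^n\int\log q_i(c)\,G_i(dc).
$$
Up to a term depending only on $G$, this is the KL divergence of $\prod_iq_i$ from the truth.

The classical choice is the plug-in $q_i=f(\cdot,\hat\theta_i)$, whose loss we denote by $\mathcal L_{\rm pl}$. Its expectation exceeds that of the training loss by the covariance penalty (Efron, 2004)
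$$
\Omega(G)=\sum_{i=1}^n\mathrm{cov}(Y_i,\hat\theta_i).
$$
This is the quantity that Theorem 3 of Lv and Liu (2014) expands as $\mathrm{tr}(H_n)+o(1)$. No criterion corrects for it uniformly.

**Proposition 1.** *Let the responses be binary, let $\hat\theta:\{0,1\}^n\to\mathbb R^n$ be any estimator, let $G$ have means $\mu_i$, and let $0<t\le1$. For every statistic $T$ there is a product law $G'$, with $i$th mean in $[(1-t)\mu_i,\,(1-t)\mu_i+t]$, such that*
$$
|E_{G'}(T-\mathcal L_{\rm pl})|\ge t^2|\Omega(G)|/2 .
$$

With one observation at each design point, noise cannot be distinguished from an irregular mean. The same obstruction is known for sandwich variances (Chow, 1984; Yap, 2026). It disappears when $q_i$ does not depend on $Y_i$.

## 3. An information criterion for misspecified models of any dimension

### 3.1. Normalized AIC in misspecified models

Let $Y^{i\to c}$ be the response vector with its $i$th entry replaced by $c$. Fix a $\nu$-integrable function $w:\mathcal Y\to[0,1]$, called the *floor*, and define
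$$
q_i(c)=\frac{\hat f_i(c\,;Y^{i\to c})+w(c)}{C_i},\qquad C_i=\int\{\hat f_i(c\,;Y^{i\to c})+w(c)\}\,\nu(dc). \tag{2}
$$
Each value $c$ is weighted by the fitted likelihood that it would have had if it had been observed. We consider models for which the $C_i$ are finite, as is automatic when $\mathcal Y$ is finite.

For $w=0$ and no penalty, (2) is the predictive normalized maximum likelihood of Fogel and Feder (2018), or the sample minmax predictor of Mourtada and Gaïffas (2022), built from the other $n-1$ observations. The latter authors bound its expected excess risk under misspecification. Our concern is to estimate its realized loss.

**Definition 1.** The normalized AIC (NAIC) of the model $Q$ is
$$
\mathrm{NAIC}=-\sum_{i=1}^n\log\{\hat f_i(Y_i;Y)+w(Y_i)\}+\sum_{i=1}^n\log C_i . \tag{3}
$$

We omit the customary factor 2. The first term measures goodness of fit and the second measures complexity. For binary responses, (3) requires one extra fit for each flipped label.

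The floor keeps the logarithm under control and costs little. If $q^0$ denotes (2) with $w=0$, Appendix A.4 shows that
$$
\mathcal L(q)\le\mathcal L(q^0)+n\int w\,d\nu . \tag{4}
$$

**Theorem 1.** *Assume Conditions 1 and 2 in Section 4.1. Let $w>0$ and suppose that the variables $\Lambda_i=\log\{1+1/w(Y_i)\}$ are square integrable. Then $Z=\mathrm{NAIC}-\mathcal L(q)$ has mean zero, and for every $\tau>0$,*
$$
EZ^2\le\sum_{i=1}^nE\Lambda_i^2+\frac{350\,n^{1/2}V}{\tau}+n\sum_{i=1}^nE\big[\Lambda_i^2\,1\{w(Y_i)<\tau\}\big]. \tag{5}
$$
*In particular, $Z/n\to0$ in $L^2$ along any sequence of problems in which $V=O(n)$ and the $\Lambda_i^2$ are uniformly integrable.*

The design, the dimension and the penalty appear in (5) only through $V$. The loss $\mathcal L(q)$ itself need not concentrate; the criterion follows its realized value.

For logistic regression no condition on $G$ remains. By a *logistic model* we mean a model for the Bernoulli family with $Q(0)=0$, which holds whenever $R(0)=0$.

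**Corollary 1.** *Let $w\equiv\varepsilon\in(0,1]$. For every logistic model and every $G$,*
$$
E(Z/n)^2\le 250\,\varepsilon^{-1}n^{-1/2}. \tag{6}
$$
*Let $q_m$, $m=1,\dots,M$, now denote the predictors (2) of $M$ logistic models, and let $\hat m$ minimize NAIC. Then*
$$
n^{-1}E\Big\{\mathcal L(q_{\hat m})-\min_m\mathcal L(q_m)\Big\}\le32\Big(\frac{M}{\varepsilon n^{1/2}}\Big)^{1/2}. \tag{7}
$$
*If $M\le n^{1/2}$ and $\varepsilon=(M/n^{1/2})^{1/3}$, the expected regret per observation against the best of the unfloored predictors $q_m^0$ is at most $34(M/n^{1/2})^{1/3}$.*

### 3.2. Optimality

In the next theorem, suprema are over all product laws on $\{0,1\}^n$.

**Theorem 2.** *There are absolute constants $c>0$ and $n_0$ such that the following statements hold for $n\ge n_0$ and $w\equiv\varepsilon\in(0,1]$.*

*(a) For every logistic model and every statistic $T$,*
$$
\sup_GE\{T-\mathcal L(q)\}^2\ge\tfrac14\sup_GE\{\mathrm{NAIC}-\mathcal L(q)\}^2 .
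$$

*(b) There is a logistic model for which every statistic $T$ satisfies*
$$
\sup_Gn^{-2}E\{T-\mathcal L(q)\}^2\ge cn^{-1/2}.
$$

*(c) For every $M\ge2$ there is a family of at most $M$ logistic models such that all data-dependent densities $\tilde q$, whether or not they are chosen from the family, satisfy*
$$
\sup_Gn^{-1}E\Big\{\mathcal L(\tilde q)-\min_m\mathcal L(q_m)\Big\}\ge c\min(1,M/n^{1/2}).
$$

Part (a) holds separately for each design and penalty, and part (b) matches the rate in (6). By (7) and part (c), the condition $M=o(n^{1/2})$ is necessary and sufficient for regret that vanishes uniformly over families of models and true distributions.

### 3.3. Relation to AIC and GAIC

In the classical regime the complexity term in (3) is the dimension.

**Proposition 2.** *Let $R=0$ and $w=0$, and let $X$ have rank $d$.*

*(a) In the Gaussian working model with unit variance and leverages $h_i<1$, we have $\sum_i\log C_i=-\sum_i\log(1-h_i)$.*

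*(b) In logistic regression, suppose that the QMLE $\hat\beta$ exists. Put $\hat A=\sum_ib''(x_i^T\hat\beta)x_ix_i^T$ and $\eta=\max_ix_i^T\hat A^{-1}x_i$. If $\eta\le1/3$, then*
$$
\Big|\sum_{i=1}^n\log C_i-d\Big|\le9\eta d .
$$

Both statements are deterministic. Thus, at small leverage, the uncorrected AIC remains a valid estimate of KL loss under misspecification, provided that the loss is that of (2).

Normalization need not cost accuracy. In case (a), $\mathrm{tr}(H_n)=\sum_ih_i\mathrm{var}(Y_i)$. Taking expectations in (3) shows that the risk of $q$ exceeds the loss of the best distribution in the model by
$$
-\sum_i\log(1-h_i)-\mathrm{tr}(H_n)/2 .
$$
For the plug-in the excess is $\mathrm{tr}(H_n)/2$. To first order in the leverages, the two agree when the variance is correctly specified, and normalization is better when $\mathrm{tr}(H_n)>d$.

For bounded natural parameters, NAIC also resolves much smaller differences than (5) indicates.

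**Theorem 3.** *Let $w=0$, and let $Q=\infty$ outside $I^n$ for a compact interval $I\subset\Theta$. Suppose that $b''\ge b_0>0$ on $I$, that $\sup_{\theta\in I}|Y_i-b'(\theta)|\le\lambda$ almost surely, and that $E|\log h(Y_i)|<\infty$ for all $i$. For any fixed $\theta^*\in I^n$, put $Z^*=\sum_i\{E\log f(Y_i,\theta_i^*)-\log f(Y_i,\theta_i^*)\}$. Then*
$$
E(Z-Z^*)^2\le\lambda^2\big\{E\|\hat\theta-\theta^*\|^2+2\Omega(G)/b_0\big\}.
$$

The variable $Z^*$ can be chosen to be the same for all candidates, so it cancels in comparisons. The remaining error is of the order of the square root of the risk plus the covariance penalty.

### 3.4. Random designs

The criterion also estimates the loss at a new covariate value. Let $(x_i,Y_i)$ be independent and identically distributed pairs with binary $Y_i$. From the pairs other than the $i$th, form the rule that predicts at a point $x$ by appending $(x,c)$, for $c=0,1$, and normalizing as in (2). Let $r_i$ be the conditional expected log loss of this rule on a fresh pair.

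**Theorem 4.** *Suppose that $\delta\le P(Y_1=1\mid x_1)\le1-\delta$ for some $\delta>0$. For $w\equiv\varepsilon\in(0,1]$, every covariate distribution in every dimension, and every convex $R\ge0$ with $R(0)=0$,*
$$
E\Big(\frac{\mathrm{NAIC}}n-\frac1n\sum_{i=1}^nr_i\Big)^2\le\frac{350}{\varepsilon\delta^2n^{1/2}} .
$$

## 4. Technical conditions and results

### 4.1. Technical conditions

The Bhattacharyya divergence between two working densities is
$$
B(\theta,\theta')=-\log\int\{f(y,\theta)f(y,\theta')\}^{1/2}\nu(dy)=\frac{b(\theta)+b(\theta')}2-b\Big(\frac{\theta+\theta'}2\Big).
$$

**Condition 1.** $D(y,\theta)$ is finite on $\mathcal Y\times\Theta$, and $V<\infty$.

**Condition 2.** $f\le1$, and $\sup_y|f(y,\theta)^{1/2}-f(y,\theta')^{1/2}|^2\le2B(\theta,\theta')$ for all $\theta,\theta'\in\Theta$.

Condition 1 asks that some member of the model have finite expected deviance. Condition 2 concerns only the working family. Appendix B verifies it for linear, logistic and Poisson regression.

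Call a pseudometric $\rho$ on $\Theta$ *admissible* if $\rho^2\le2B$. The Hellinger distance is always admissible, since its square is $2(1-e^{-B})$. Under Condition 2 the uniform distance between square roots of densities is admissible too.

### 4.2. Stability of the quasi-maximum likelihood fit

Write $\hat\theta_i(y)$ for the limit of the $i$th coordinate of a minimizing sequence, taken in the completion of $(\Theta,\rho)$. Let $Y'$ be an independent copy of $Y$, and let $Y^{(j)}$ be $Y$ with $Y_j$ replaced by $Y_j'$.

**Theorem 5** (Stability). *Under Condition 1, for every model and every admissible $\rho$,*
$$
\sum_{j=1}^n\sum_{i\ne j}E\,\rho^2\{\hat\theta_i(Y),\hat\theta_i(Y^{(j)})\}\le700\,n^{1/2}V . \tag{8}
$$
*The order $n^{1/2}V$ is attained by a logistic model, with $\rho$ the Hellinger distance.*

The proof has three parts.

1. We bound the change in the fit by the drop in the optimal value when one response is censored.
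2. An exact identity for convex minimization shows that, on any block of responses, the expected optimal value is a binomial average. The error is proportional to the size of the block.
3. Binomial averages are smooth. Choosing the block size separately at each scale bounds the third differences of the optimal value, and these control the first difference.

## 5. Discussion

With independent responses, convexity suffices for implementing the KL principle. Conditions on eigenvalues, leverage, sparsity, the ratio $d/n$ or the existence of the QMLE are unnecessary. The theory concerns the normalized predictor rather than the plug-in, and Proposition 1 explains why a change of target is needed.

The results have limits. We have not treated the Bayesian principle, nonconvex penalties or dependent responses. Corollary 1 covers a grid of tuning parameters but not a search over all subsets. Theorem 2(c) shows that a guarantee for arbitrary larger families needs further assumptions or a weaker benchmark. The models in Theorem 2(b) and (c) use a convex constraint, and we do not know the exact worst-case rate for unpenalized models as a function of both $n$ and $d$.

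## Appendix A. Proofs

### A.1. Auxiliary results

**Lemma 1.** *If $Q(\theta)$ and $Q(\theta')$ are finite, then*
$$
2\sum_iB(\theta_i,\theta_i')\le J(y,\theta)+J(y,\theta')-2F(y). \tag{9}
$$
*Consequently, all minimizing sequences are Cauchy for every admissible $\rho$ and have the same limit.*

*Proof.* Put $\bar\theta=(\theta+\theta')/2$. Then
$$
D(y_i,\theta_i)+D(y_i,\theta_i')-2D(y_i,\bar\theta_i)=2B(\theta_i,\theta_i').
$$
Sum over $i$, and use the convexity of $Q$ and the inequality $J(y,\bar\theta)\ge F(y)$. ∎

Minimizing sequences can be chosen from a fixed countable dense subset of the relative interior of $\{Q<\infty\}$. Hence the fits are measurable.

**Lemma 2.** *Let $y^+,y^-\in\mathcal Y$ and $u^\pm=D(y^\pm,\cdot)$. There is a number $\kappa$ with $0\le\kappa\le\inf_\Theta\max(u^+,u^-)$ such that the functions $v^\pm=(u^\pm-\kappa)_+$ have a convex pointwise minimum.*

*Proof.* The difference $u^+-u^-$ is affine. If it does not change sign, take $\kappa=0$.

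Otherwise, after relabeling, $u^+-u^-=a(\theta-\theta_*)$ with $a>0$ and $\theta_*\in\Theta$. Put $\kappa=u^+(\theta_*)=u^-(\theta_*)$. The minimum of $v^+$ and $v^-$ equals $v^+$ to the left of $\theta_*$ and $v^-$ to the right. Both pieces are convex and nonnegative, and vanish at $\theta_*$. The left piece is therefore nonincreasing and the right piece nondecreasing, so the minimum is convex.

Suppose that $u^+(\theta_1)<\kappa$ for some $\theta_1>\theta_*$. Then $\kappa>0$, and convexity gives $u^+\ge\kappa$ to the left of $\theta_*$. To the right we have $u^+\ge a(\theta-\theta_*)$, since $u^-\ge0$. With continuity at $\theta_*$, these bounds give $\inf u^+>0$, a contradiction. Thus $u^+\ge\kappa$ to the right of $\theta_*$. In the same way, $u^-\ge\kappa$ to the left. ∎

The next lemma is the known fact that the infimum is a valuation on convex functions; see Colesanti et al. (2017). Our use of it is related to the counting of separable label patterns by Cover (1965) and Lawrence (1983).

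**Lemma 3.** *Let $\Phi:\Theta^n\to[0,\infty]$ be convex and finite somewhere. Let $v^+,v^-$ be finite nonnegative convex functions such that $v^\wedge=\min(v^+,v^-)$ is convex, and put $v^\vee=\max(v^+,v^-)$. Then*
$$
\inf(\Phi+v^+)+\inf(\Phi+v^-)=\inf(\Phi+v^\wedge)+\inf(\Phi+v^\vee).
$$

*Proof.* The first term on the right is the smaller of the two terms on the left. The second is at least the larger one, and we show that it is no greater.

Let $t$ exceed both terms on the left, and choose $\theta^\pm$ with $(\Phi+v^\pm)(\theta^\pm)<t$. If $v^+\ge v^-$ at $\theta^+$, or $v^-\ge v^+$ at $\theta^-$, then $\inf(\Phi+v^\vee)<t$. Otherwise $v^+=v^-$ at some point of the segment from $\theta^+$ to $\theta^-$. At that point $\Phi+v^\vee=\Phi+v^\wedge<t$, by convexity. ∎

For a sequence $\psi$, write
$$
\Delta_k^3\psi(j)=\psi(j)-3\psi(j+k)+3\psi(j+2k)-\psi(j+3k).
$$

**Lemma 4.** *Let $s=4k+3r$ for integers $k\ge1$ and $r\ge0$. Let $g:\{0,\dots,s\}\to[0,A]$ and $\psi(j)=Eg\{\mathrm{Bin}(s-j,1/2)\}$. Then*
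$$
|\Delta_k^3\psi(j)|\le\frac{Ak^3}{2(r+1)^{3/2}},\qquad j\in\{0,k\}.
$$

*Proof.* Extend $g$ to all nonnegative integers with values in $[0,A]$, and put $(Pg)(l)=\{g(l)+g(l+1)\}/2$. Then
$$
\Delta_k^3\psi(j)=\big[P^{k-j}\{P^r(P^k-\mathrm{Id})\}^3(g-A/2)\big](0).
$$
The operator $P$ is a contraction in the supremum norm. By the unimodality of the binomial distribution,
$$
\|P^r(P-\mathrm{Id})\|\le\max_l2^{-r}\binom rl\le(r+1)^{-1/2}.
$$
Telescoping gives $\|P^r(P^k-\mathrm{Id})\|\le k(r+1)^{-1/2}$. ∎

The last lemma is a form of the argument of Rogers and Wagner (1978). It holds for independent observations in any space. Let $E_i$ denote integration over the $i$th observation.

**Lemma 5.** *For square-integrable functions $L_i=L_i(Y)$,*
$$
E\Big\{\sum_i(L_i-E_iL_i)\Big\}^2\le\sum_iEL_i^2+\frac12\sum_j\sum_{i\ne j}E\{L_i(Y)-L_i(Y^{(j)})\}^2 .
$$

*Proof.* The operators $\Pi_i=\mathrm{Id}-E_i$ are commuting orthogonal projections in $L^2$. For $i\ne j$,
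$$
\langle\Pi_iL_i,\Pi_jL_j\rangle=\langle\Pi_jL_i,\Pi_iL_j\rangle\le\tfrac12\big(\|\Pi_jL_i\|^2+\|\Pi_iL_j\|^2\big).
$$
Finally, $\|\Pi_iL_i\|^2\le EL_i^2$ and $\|\Pi_jL_i\|^2=\frac12E\{L_i(Y)-L_i(Y^{(j)})\}^2$. ∎

### A.2. Proof of Theorem 5

We prove (8) here. Its sharpness is shown in Appendix A.5.

*Step 1: symmetrization and censoring.* Put $Y_i^+=Y_i$ and $Y_i^-=Y_i'$. Let $\sigma$ be a vector of independent fair signs, and write $Y^\sigma=(Y_i^{\sigma_i})_{i\le n}$. Let $\sigma^j$ be $\sigma$ with its $j$th sign reversed. Then $(Y^\sigma,Y^{\sigma^j})$ has the same law as $(Y,Y^{(j)})$. We condition on $(Y,Y')$ until the end of Step 3.

Let $u_i^\pm=D(Y_i^\pm,\cdot)$, and let $\kappa_i$, $v_i^\pm$, $v_i^\wedge$ and $v_i^\vee$ be as in Lemmas 2 and 3. Fix $\theta^0$ with $EJ(Y,\theta^0)<\infty$ and put
$$
A=Q(\theta^0)+\sum_i\max\{u_i^+(\theta_i^0),u_i^-(\theta_i^0)\}.
$$
Then $\sum_i\kappa_i\le A$ and, unconditionally, $EA\le2EJ(Y,\theta^0)$.

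For a set $S$ of *censored* indices, define
$$
F_S(\sigma)=\inf_\theta\Big\{Q(\theta)+\sum_{i\notin S}u_i^{\sigma_i}(\theta_i)+\sum_{i\in S}v_i^\wedge(\theta_i)\Big\}. \tag{10}
$$
The objective is convex by Lemma 2. Let $\varphi(k)$ be the average of $F_S(\sigma)$ over $\sigma$ and over sets $S$ of size $k$. Since $0\le v_i^\wedge\le u_i^\pm$, the sequence $\varphi$ is nonincreasing and takes values in $[0,A]$.

For $S=\{j\}$, the objective in (10) lies below both $J(Y^\sigma,\cdot)$ and $J(Y^{\sigma^j},\cdot)$. Apply the midpoint argument of Lemma 1 to this objective, along minimizing sequences of these two functions. This gives
$$
\sum_{i\ne j}\rho^2\{\hat\theta_i(Y^\sigma),\hat\theta_i(Y^{\sigma^j})\}\le F_\emptyset(\sigma)+F_\emptyset(\sigma^j)-2F_{\{j\}}(\sigma). \tag{11}
$$
The left side of (8) is therefore at most $2nE\{\varphi(0)-\varphi(1)\}$. We shall prove that
$$
\varphi(0)-\varphi(1)\le164\,A\,n^{-1/2}. \tag{12}
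$$
Taking expectations, and then the infimum over $\theta^0$, yields (8) with the constant 656.

*Step 2: binomial approximation.* Fix $s\le n$ and choose a uniformly random block $T$ of $s$ indices. For $j\le s$, choose $S$ uniformly among the subsets of $T$ of size $j$. Then $S$ is uniform among all sets of that size.

In (10), replace $u_i^{\sigma_i}$ by $v_i^{\sigma_i}$ for each $i\in T\setminus S$, and let $\psi(j)$ be the average of the resulting infimum. Because $0\le u_i^\pm-v_i^\pm\le\kappa_i$,
$$
0\le\varphi(j)-\psi(j)\le sA/n,\qquad 0\le j\le s. \tag{13}
$$

Now apply Lemma 3 to the indices in $T\setminus S$, one at a time. At each step, all other terms of the objective are convex. The average of the infimum is therefore unchanged when the fair choice between $v_i^+$ and $v_i^-$ is replaced by a fair choice between $v_i^\wedge$ and $v_i^\vee$.

After these replacements, every index in $T$ carries either $v_i^\wedge$ or $v_i^\vee$. The number of indices carrying $v_i^\vee$ has law $\mathrm{Bin}(s-j,1/2)$. Given this number, they form a uniformly random subset of $T$. Hence
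$$
\psi(j)=Eg\{\mathrm{Bin}(s-j,1/2)\}. \tag{14}
$$
Here $g(l)$ is the average infimum when $l$ random indices of $T$ carry $v_i^\vee$, the rest of $T$ carry $v_i^\wedge$, and the indices outside $T$ carry $u_i^{\sigma_i}$. The function $g$ does not depend on $j$. Evaluating the objective at $\theta^0$ shows that $0\le g\le A$.

Let $k\ge1$ be an integer with $x=k/n^{1/2}\le1/8$. Take $r=\lfloor nx^{6/5}\rfloor$ and $s=4k+3r$. Then $s\le n$, and $s/n\le7x^{6/5}$ because $k/n\le x^{6/5}$. Also $k^3(r+1)^{-3/2}\le x^{6/5}$. By (13), (14) and Lemma 4,
$$
|\Delta_k^3\varphi(j)|\le\frac{4sA}n+\frac{Ak^3}{2(r+1)^{3/2}}\le29Ax^{6/5},\qquad j\in\{0,k\}. \tag{15}
$$

*Step 3: from third differences to first differences.* The exponent in (15) exceeds one, so we can use the dyadic argument behind the inequality of Marchaud (1927).

If $n<16$, then (12) follows from $\varphi(0)\le A$. Otherwise let $K$ be the largest power of two not exceeding $n^{1/2}/4$, so that $K>n^{1/2}/8$. Put
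$$
a_k=\{\varphi(0)-\varphi(k)\}/k\in[0,A/k],\qquad e_k=2a_k-a_{2k}.
$$
Direct expansion gives
$$
e_k-e_{2k}=\frac{3\varphi(0)-8\varphi(k)+6\varphi(2k)-\varphi(4k)}{4k}=\frac{3\Delta_k^3\varphi(0)+\Delta_k^3\varphi(k)}{4k}.
$$
For powers of two $k\le K/2$, inequality (15) therefore implies
$$
|e_k-e_{2k}|\le29An^{-1/2}(k/n^{1/2})^{1/5}.
$$
Moreover, $e_K\le2A/K\le16An^{-1/2}$. Summing the geometric series, we obtain for every power of two $k\le K$,
$$
e_k\le An^{-1/2}\Big(16+29\,\frac{8^{-1/5}}{1-2^{-1/5}}\Big)\le164An^{-1/2}.
$$
Finally, $a_{2K}\le4An^{-1/2}$ and $a_k=(e_k+a_{2k})/2$. Downward induction over the powers of two gives $a_1\le164An^{-1/2}$, which is (12). ∎

### A.3. Proof of Theorem 1

Let $\rho$ be the uniform distance between square roots of densities, and put
$$
L_i=-\log\{\hat f_i(Y_i;Y)+w(Y_i)\}.
$$
By (2), $\mathcal L(q)=\sum_i(E_iL_i+\log C_i)$. The normalizing constants cancel, leaving
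$$
Z=\sum_i(L_i-E_iL_i).
$$
Thus $EZ=0$.

Since $0\le\hat f_i\le1$ and $0<w\le1$, we have $|L_i|\le\Lambda_i$. For $j\ne i$ we also have $|L_i(Y)-L_i(Y^{(j)})|\le\Lambda_i$. For $a>0$, the map $s\mapsto\log(s^2+a)$ is Lipschitz with constant $a^{-1/2}$. Hence, for $j\ne i$,
$$
\{L_i(Y)-L_i(Y^{(j)})\}^2\le\tau^{-1}\rho^2\{\hat\theta_i(Y),\hat\theta_i(Y^{(j)})\}+\Lambda_i^2\,1\{w(Y_i)<\tau\}.
$$
Lemma 5 and Theorem 5 give (5).

For the last assertion, note that $w(Y_i)<\tau$ implies $\Lambda_i>\log(1/\tau)$. Divide (5) by $n^2$, let $n\to\infty$, and then let $\tau\to0$. ∎

### A.4. Proofs of (4) and Corollary 1

Let $F_{-i}$ be the infimum of the objective with its $i$th deviance term omitted. Choose $\theta$ within $\zeta>0$ of this infimum. Then
$$
F(Y^{i\to c})\le F_{-i}+\zeta+D(c,\theta_i).
$$
On the other hand, $J(Y^{i\to c},\theta')\ge F_{-i}+D(c,\theta_i')$ for every $\theta'$. Letting $\theta'$ run through a minimizing sequence gives
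$$
\hat f_i(c\,;Y^{i\to c})\ge e^{-\zeta}f(c,\theta_i).
$$
Integrate over $c$ and let $\zeta\to0$. The normalizing constant of $q_i^0$ is then at least one. Consequently $q_i\ge q_i^0/(1+\int w\,d\nu)$, which proves (4).

For a logistic model, $V\le n\log2$. Take $\tau=\varepsilon$ in (5) and use $\log^2(1+1/\varepsilon)\le1/\varepsilon$ to obtain (6). The regret of $\hat m$ is at most $2\max_m|Z_m|$, and
$$
E\max_m|Z_m|\le\Big(\sum_mEZ_m^2\Big)^{1/2}.
$$
This gives (7). The last assertion follows by adding the cost $2\varepsilon$ from (4). ∎

### A.5. Proof of Theorem 2

*Part (a).* If $G$ is the point mass at $y$, then $\mathcal L(q)=\mathrm{NAIC}(y)$. Let $s^2=\sup_GE\{T-\mathcal L(q)\}^2$. It follows that $|T(y)-\mathrm{NAIC}(y)|\le s$ for every $y$. The triangle inequality now gives $\|\mathrm{NAIC}-\mathcal L(q)\|_{L^2(G)}\le2s$ for every $G$.

*A family of models.* For $1\le k<n$, let $Q_k$ be zero on the convex cone
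$$
\Big\{\theta:\ \theta_i=t-\xi_i,\quad t\ge0,\quad\xi_i\ge0,\quad\textstyle\sum_i\xi_i\le kt\Big\}
$$
and infinite elsewhere. Let $z=z(y)$ be the number of zeros in $y$.

If $z<k$, put $\xi_i=kt/z$ at the zeros, if there are any, and $\xi_i=0$ at the ones. As $t\to\infty$, the objective tends to zero. Every observed label is therefore fitted with probability 1.

If $z=k$, the sum of $\theta_i$ over the zeros is nonnegative throughout the cone. By Jensen's inequality the objective is at least $k\log2$. This value is approached by taking $\xi_i=t$ at the zeros and letting $t\to\infty$. By Lemma 1, the zeros are fitted with probability $1/2$ and the ones with probability 1.

Now suppose that $z=k-1$. The two cases show that
$$
q_i(1)=\frac12\quad\text{if }y_i=0,\qquad q_i(1)=\frac{1+\varepsilon}{3/2+2\varepsilon}\quad\text{if }y_i=1. \tag{16}
$$

*Part (b).* Take $k=\lceil n/2\rceil$ and let the responses be fair coins. The event $z=k-1$ has probability of order $n^{-1/2}$. On this event, (16) gives
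$$
|Z|=\frac{n-k+1}2\log\frac{1+\varepsilon}{1/2+\varepsilon}\ge\frac n4\log\frac43 .
$$
Thus $EZ^2$ is at least a constant multiple of $n^{3/2}$, and part (a) gives the claim.

On the same event, changing any of the $n-k+1$ ones to a zero changes $k-1$ other fitted probabilities by $1/2$. So the left side of (8), with the Hellinger distance, is at least a constant multiple of $n^{3/2}$. Since $V\le n\log2$, this proves the sharpness assertion in Theorem 5.

*Part (c).* Let $\mathcal K$ consist of the first $\min(M-1,\lfloor n^{1/2}\rfloor)$ integers greater than $n/2$. Take the models $Q_k$, $k\in\mathcal K$, together with the model that forces $\theta=0$. The last model has loss $n\log2$ under every $G$.

Let $\mathcal E=\{y:z(y)+1\in\mathcal K\}$. Under fair coins, Stirling's formula gives $P(\mathcal E)\ge c_1\min(1,M/n^{1/2})$ for an absolute constant $c_1>0$.

Put $\gamma=\log(8/7)$. For large $n$, each $y\in\mathcal E$ has at least $n/3$ ones. By (16), the model $Q_{z(y)+1}$ has loss at most $n\log2-\gamma n/3$ under the point mass at $y$.

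If $\tilde q$ has regret at least $\gamma n/6$ under some point mass, we are done. Otherwise, write $p_i=\tilde q_i(y_i)$. For every $y\in\mathcal E$,
$$
\frac{\gamma n}6\le\sum_i\log(2p_i)\le\sum_i(2p_i-1)\le\Big\{n\sum_i(2p_i-1)^2\Big\}^{1/2}.
$$
Under fair coins,
$$
\mathcal L(\tilde q)-n\log2=-\frac12\sum_i\log\{1-(2p_i-1)^2\}\ge\frac12\sum_i(2p_i-1)^2 .
$$
This is always nonnegative, and it is at least $\gamma^2n/72$ on $\mathcal E$. The expected regret under fair coins is therefore at least $P(\mathcal E)\gamma^2n/72$. ∎

### A.6. Proof of Theorem 3

On $I$ we have $B(\theta,\theta')\ge b_0(\theta-\theta')^2/8$, so minimizing sequences converge to a vector $\hat\theta\in I^n$. Write $\hat\theta'=\hat\theta(Y^{(j)})$. Add the inequalities (9) for $Y$ and $Y^{(j)}$, evaluated along their two minimizing sequences. In the limit,
$$
\frac{b_0}2\|\hat\theta-\hat\theta'\|^2\le(Y_j-Y_j')(\hat\theta_j-\hat\theta_j').
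$$
The right side has expectation $2\,\mathrm{cov}(Y_j,\hat\theta_j)$.

Apply Lemma 5 to $L_i=\log f(Y_i,\theta_i^*)-\log f(Y_i,\hat\theta_i)$. This is a $\lambda$-Lipschitz function of $\hat\theta_i$ that vanishes at $\theta_i^*$. The two terms in the lemma are at most $\lambda^2E\|\hat\theta-\theta^*\|^2$ and $2\lambda^2\Omega(G)/b_0$, respectively. ∎

### A.7. Proof of Theorem 4

Write $F$ for the optimal value and $F_{-j}$ for the optimal value with the $j$th pair deleted. Condition on the covariates and use Appendix A.2 with $\theta^0=0$, so that $A=n\log2$.

If $Y_j\ne Y_j'$, then $\kappa_j=\log2$ and $v_j^\wedge=0$, so censoring is deletion. If $Y_j=Y_j'$, censoring changes nothing. Since $P(Y_j'\ne Y_j\mid X,Y)\ge\delta$, inequality (12) gives
$$
\delta\sum_jE(F-F_{-j})\le\sum_jE\big[(F-F_{-j})1\{Y_j\ne Y_j'\}\big]\le114\,n^{3/2}. \tag{17}
$$

Now resample the whole $j$th pair, and mark the resulting quantities by a prime. The two objectives agree after deletion of that pair. As in (11),
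$$
\sum_{i\ne j}\rho^2(\hat\theta_i,\hat\theta_i')\le F+F'-2F_{-j},
$$
where $\rho$ is the distance used in Appendix A.3. By (17), the expected sum of the left side over $j$ is at most $228n^{3/2}/\delta$.

Put $s_{ic}=\hat f_i(c\,;Y^{i\to c})^{1/2}$ and
$$
L_i=-\log q_i(Y_i)=-\log(s_{iY_i}^2+\varepsilon)+\log(s_{i0}^2+s_{i1}^2+2\varepsilon).
$$
Then $L_i^2\le2/\varepsilon$, and integration of $L_i$ over the $i$th pair gives $r_i$. For $i\ne j$, differentiation shows that
$$
(L_i-L_i')^2\le3\varepsilon^{-1}\sum_{c=0}^1(s_{ic}-s_{ic}')^2 .
$$
The variables $s_{ic}$ and $s_{ic}'$ do not depend on $Y_i$, and each value of $Y_i$ has conditional probability at least $\delta$. Therefore
$$
E\sum_c(s_{ic}-s_{ic}')^2\le\delta^{-1}E(s_{iY_i}-s_{iY_i}')^2\le\delta^{-1}E\rho^2(\hat\theta_i,\hat\theta_i').
$$
Lemma 5, applied to the pairs, now gives
$$
E\Big(\mathrm{NAIC}-\sum_ir_i\Big)^2\le\frac{2n}{\varepsilon}+\frac{342\,n^{3/2}}{\varepsilon\delta^2}.
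$$
Dividing by $n^2$ completes the proof. ∎

### A.8. Proofs of Propositions 1 and 2

*Proposition 1.* Draw $W$ from $G$, put $\mu'=\mu+t(W-\mu)$, and draw $Y$ from the product law with means $\mu'$. Equivalently, $Y_i$ equals $W_i$ with probability $t$ and is otherwise drawn afresh from $G_i$. Thus $Y$ has law $G$, the pair $(W,Y)$ is exchangeable, and
$$
E(\mu'-\mu\mid Y)=t^2(Y-\mu).
$$
Under means $\mu'$, the plug-in loss is $\sum_i\{b(\hat\theta_i)-\mu_i'\hat\theta_i\}$. The bias of $T$, averaged over $\mu'$, therefore differs from its bias under $G$ by $t^2\Omega(G)$. So either $G$ or one of the laws with means $\mu'$ has the stated property. ∎

*Proposition 2(a).* Let $m_i$ be the least squares prediction of $Y_i$ from the other observations. When $Y_i$ is replaced by $c$, the $i$th residual is $(1-h_i)(c-m_i)$. Integrating the standard normal density at this residual gives $C_i=(1-h_i)^{-1}$.

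*Proposition 2(b).* Put $A(\beta)=\sum_kb''(x_k^T\beta)x_kx_k^T$. Move the $i$th response at unit speed from $Y_i$ to $1-Y_i$. The score equation is preserved along the solution of
$$
\dot\beta=(1-2Y_i)A(\beta)^{-1}x_i,\qquad\beta(0)=\hat\beta .
$$

Consider the compact set on which $\max_k|x_k^T(\beta-\hat\beta)|\le2\eta$. Since $|(\log b'')'|\le1$, on this set we have $e^{-2\eta}\hat A\preceq A(\beta)\preceq e^{2\eta}\hat A$. Hence $|x_k^T\dot\beta|\le e^{2\eta}\eta<2\eta$ for every $k$. The solution therefore stays in the set up to time one, when it is the QMLE for the flipped data.

Write $h_i=b''(x_i^T\hat\beta)x_i^T\hat A^{-1}x_i$, so that $h_i\le\eta/4$ and $\sum_ih_i=d$. The quantity $C_i-1$ is the absolute change in the $i$th fitted probability along the path. Consequently,
$$
C_i-1=\int_0^1b''(x_i^T\beta)\,x_i^TA(\beta)^{-1}x_i\,dt\in[e^{-4\eta}h_i,\ e^{4\eta}h_i].
$$
Use $u-u^2/2\le\log(1+u)\le u$ for $u\ge0$, together with $e^{-4\eta}\ge1-4\eta$ and $e^{4\eta}\le1+9\eta$ for $\eta\le1/3$. Summing over $i$ gives the result. ∎

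## Appendix B. Three commonly used GLMs

*Linear regression.* With unit working variance, $B(\theta,\theta')=(\theta-\theta')^2/8$. We have $f\le1$ and $|\partial f^{1/2}/\partial\theta|\le1/2$, so Condition 2 holds. If $R(0)=0$, then $V\le\sum_iEY_i^2/2$.

*Logistic regression.* For densities with respect to counting measure, $f\le1$, and the uniform distance between square roots is at most the Hellinger distance. So Condition 2 holds. If $R(0)=0$, then $V\le n\log2$.

*Poisson regression.* Condition 2 holds for the same reason. If $R(0)=0$, then $V\le\sum_iE(Y_i\log Y_i-Y_i+1)$.

In the linear and Poisson cases one may take $w(y)=\varepsilon/(1+y^2)$. The uniform integrability required in Theorem 1 then follows from $\sup_{n,i}E|Y_i|<\infty$.
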